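# A short proof that mixed q-Gaussian algebras have the w\*CCAP and are strongly solid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Junge and Zeng that a mixed $q$-Gaussian algebra with $\max|q_{ij}|<1$ has the weak\* completely contractive approximation property and is strongly solid. Both statements come from one identity, $S*I=I*S=p_0$, for the convolution of operators on Fock space. The identity inverts Wick's formula, which gives the approximation property. Applying the number operator to it gives the Akemann–Ostrand property, and strong solidity follows.

## 1. Introduction

Let $Q=(q_{ij})$ be a real symmetric $N\times N$ matrix, with $N<\infty$ and $q:=\max_{i,j}|q_{ij}|<1$. The mixed $q$-Gaussian algebra $M=\Gamma_Q$ is the von Neumann algebra generated by the operators $s_i=l_i+l_i^*$ in the Fock representation of
$$l_i^*l_j-q_{ij}\,l_jl_i^*=\delta_{ij}.$$

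**Theorem** (Junge–Zeng [JZ, Theorem 1.1]).

**(A)** *$M$ has the w\*CCAP: the identity of $M$ is a point-weak\* limit of normal, finite-rank, completely contractive maps.*

**(B)** *$M$ is strongly solid: for every diffuse amenable von Neumann subalgebra $A\subset M$, the normalizer $\mathcal N_M(A)=\{u\in\mathcal U(M):uAu^*=A\}$ generates an amenable von Neumann algebra.*

### Previous proofs

For constant $Q$, both parts are due to Avsec [Av]. The simplest proof of (A) that I know in this case is Wasilewski's [Wa]. It uses Nou's Khintchine inequality, operator space duality, a product formula for Wick words and a combinatorial cancellation. Junge and Zeng deduce (A) for general $Q$ from the constant case, through an ultraproduct embedding and a Wick decomposition in the ultraproduct.

For (B), both [Av] and [JZ] use Hilbert–Schmidt estimates to show that certain bimodules are weakly contained in the coarse bimodule. They combine this with a malleable deformation and the weak compactness theorem of Ozawa and Popa [OP]. The later extensions of Ding–Peterson [DP] and Isono [Is2] also rest on such bimodule estimates.

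For constant $Q$ there is a second route to (B), through the Akemann–Ostrand property and a theorem of Isono [Is1]. That property was proved for restricted ranges of $q$ in [Sh, CIW]. For all $q$ it follows from [Sh] and Kuzmin's theorem [Ku] that the C\*-algebra generated by the $l_i$ is nuclear.

### What is new

The contribution is the proof, which treats all $Q$ directly. Let $\Delta$ be the adjoint of concatenation of words.

1. Proposition 3 gives an explicit formula for the projection onto Wick words of length $n$. The bound $O(n+1)$ on its completely bounded norm can be read off the formula. This removes the Khintchine inequality, the duality, the product formula and the ultraproduct transference.
2. Proposition 4 shows that $\Delta$, divided by the square root of the length, implements the Akemann–Ostrand property. The main point is a lower bound for $\Delta$, which follows in a few lines from the same identity as Proposition 3. This removes the bimodule estimates and the deformation, and it needs no nuclearity theorem.

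The algebraic identities are classical. The operator $S$ below is the antipode of a Nichols algebra [AS], and the operator $B$ in Section 4 is its Dynkin operator (compare [Re]). For constant $Q$, Lemma 2 is the cancellation used in [Wa]. Also for constant $Q$, Kumar, Lu and Wang [KLW, §5.1] recently bounded each homogeneous component of $\Delta$ from below, which is more than we need.

The passage to (B) in Section 5 follows ideas from [OP, CS, PV, Is1]. We prove it in full, including weak compactness. Apart from textbook operator algebra, the proof quotes only the construction of the Fock representation and Connes' characterizations of amenability. Both are stated below.

## 2. Convolution on Fock space

### The Fock representation

Inner products are linear in the second variable, $I$ denotes an identity operator, and $0^0=1$.

Let $\mathcal F$ be the vector space with basis $e_w$, indexed by the words $w$ in the letters $1,\dots,N$. Put $\Omega=e_\emptyset$, and let $\mathcal F_n$ be the span of the words of length $n$. Write $\tilde w$ for the reversal of $w$.

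We use the following facts from Bożejko and Speicher [BS]. There is a positive definite inner product on $\mathcal F$ for which the $\mathcal F_n$ are orthogonal and, on $\mathcal F_n$,
$$\langle e_v,e_w\rangle=\sum_{\substack{\pi\in \mathrm{Sym}(n)\\ v_k=w_{\pi(k)}\ \forall k}}\ \prod_{\substack{j<k\\ \pi(j)>\pi(k)}}q_{v_jv_k}.$$
On the completion $\mathcal H$, the operators $l_ie_w=e_{iw}$ are bounded, and
$$l_i^*e_w=\sum_{k:\,w_k=i}q_{iw_1}\cdots q_{iw_{k-1}}\,e_{w_1\cdots w_{k-1}w_{k+1}\cdots w_n}.\tag{1}$$
The state $\tau=\langle\Omega,\cdot\,\Omega\rangle$ is a faithful trace on $M$, and $\mathcal H=L^2(M,\tau)$. The antiunitary $J:x\Omega\mapsto x^*\Omega$ satisfies $Je_w=e_{\tilde w}$.

Let $p_n$ be the projection onto $\mathcal F_n$, and let $D=\sum_n np_n$ be the number operator. Let $\mathcal P\subset M$ be the unital algebra of polynomials in the $s_i$. The map $x\mapsto x\Omega$ is a bijection from $\mathcal P$ onto $\mathcal F$, since $s_{w_1}\cdots s_{w_n}\Omega$ equals $e_w$ plus shorter words.

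For $w$ of length $n$, define
$$r_ie_w=e_{wi},\qquad K_ie_w=\Big(\prod_kq_{iw_k}\Big)e_w,\qquad Se_w=(-1)^n\Big(\prod_{j<k}q_{w_jw_k}\Big)e_{\tilde w}.$$
The scalars here do not change when $w$ is rearranged. Words that are not rearrangements of each other are orthogonal, and reversal preserves the inner product. Hence
$$K_i=K_i^*,\qquad \|K_ip_n\|\le q^n,\qquad \|Sp_n\|\le q^{\binom n2}.\tag{2}$$

### Convolution

Let $m:\mathcal F\otimes\mathcal F\to\mathcal F$ be concatenation, $m(e_v\otimes e_w)=e_{vw}$. We also write $\xi\eta=m(\xi\otimes\eta)$. The map $m$ preserves total length, so it has an adjoint $\Delta:\mathcal F\to\mathcal F\otimes\mathcal F$, defined in each length separately. For linear maps $f,g$ on $\mathcal F$, put
$$f*g=m(f\otimes g)\Delta .$$
Since $m$ is associative with unit $\Omega$, convolution is associative with unit $p_0$.

Formula (1) gives the Leibniz rule
$$l_i^*(\xi\eta)=(l_i^*\xi)\eta+(K_i\xi)(l_i^*\eta).\tag{3}$$
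Taking adjoints in (3) and in $l_i(\xi\eta)=(l_i\xi)\eta$, we get
$$\Delta l_i=(l_i\otimes I+K_i\otimes l_i)\Delta,\qquad \Delta l_i^*=(l_i^*\otimes I)\Delta.\tag{4}$$
Their sum is
$$\Delta s_i=(s_i\otimes I+K_i\otimes l_i)\Delta.\tag{5}$$

There is a left–right symmetry. The antiunitary $\hat J(\xi\otimes\eta)=J\eta\otimes J\xi$ satisfies $Jm=m\hat J$. Therefore
$$\Delta J=\hat J\Delta,\qquad J(f*g)J=(JgJ)*(JfJ).\tag{6}$$

The next estimate is standard (see [Bo] for constant $Q$). Put $C=\prod_{k\ge1}(1-q^k)^{-1}<\infty$.

**Lemma 1.** *For every $a\ge0$, the operators $(p_a\otimes I)\Delta$ and $(I\otimes p_a)\Delta$ have norm at most $\sqrt C$.*

*Proof.* Let $w$ have length $n$. Iterating (4) gives
$$(p_a\otimes I)\Delta e_w=\sum_{\substack{X\subset\{1,\dots,n\}\\ |X|=a}}c_X\,e_{w|X}\otimes e_{w|X^c},\qquad c_X=\prod_{\substack{j<k\\ j\notin X,\ k\in X}}q_{w_jw_k}.$$
Let $g_r$ count the points of $X^c$ that have exactly $r$ points of $X$ to their right. Then $(g_1,\dots,g_a)$ determines $X$, and $|c_X|\le q^{g_1+2g_2+\dots+ag_a}$. So $\sum_X|c_X|\le C$.

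Thus the matrix of $m(p_a\otimes I)\Delta$ in the basis $(e_w)$ of $\mathcal F_n$ has absolute column sums at most $C$. Its eigenvalues therefore have modulus at most $C$. This operator is $Y^*Y$ for $Y=(p_a\otimes I)\Delta$, so $\|Y\|^2\le C$. The other bound follows from (6). ∎

By Lemma 1 and (2), the following two maps make sense on all of $\mathbb B(\mathcal H)$, are normal, and satisfy
$$\|x\mapsto (p_axp_b)*I\|_{cb}\le C,\qquad \|x\mapsto x*(Sp_k)\|_{cb}\le Cq^{\binom k2}.\tag{7}$$
Indeed, the first is $x\otimes I$ placed between $m(p_a\otimes I)$ and $(p_b\otimes I)\Delta$. The second is $x\otimes Sp_k$ placed between $m(I\otimes p_k)$ and $(I\otimes p_k)\Delta$.

**Lemma 2.** $S*I=I*S=p_0$.

*Proof.* By the definitions, $Sl_i=-r_iSK_i$ and $m(r_i\otimes I)=m(I\otimes l_i)$. So (4) gives
$$(S*I)\,l_i=m\big(-r_iSK_i\otimes I+SK_i\otimes l_i\big)\Delta=0 .$$
Thus $S*I$ kills every nonempty word. It fixes $\Omega$, so $S*I=p_0$. Since $JSJ=S$, the other identity follows from (6). ∎

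## 3. The approximation property

Define $P_n:M\to\mathcal P$ by $P_n(x)\Omega=p_nx\Omega$. This map is normal and has finite rank.

**Proposition 3.** *For $x\in\mathcal P$,*
$$P_n(x)=\sum_{a+b=n}\big(p_a\,(x*S)\,p_b\big)*I.\tag{8}$$
*Consequently $\|P_n\|_{cb}\le (n+1)\,C^2\sum_{k\ge0}q^{\binom k2}$.*

*Proof.* Let $l(\xi)$ be left multiplication by $\xi\in\mathcal F$. Let $\theta$ be the linear map sending $\xi\otimes\eta$ to the rank-one operator $\langle J\eta,\cdot\rangle\,\xi$. Since $\Delta=m^*$,
$$\theta(\xi\otimes\eta)*I=l(\xi)\,l(J\eta)^*.$$
By (3), we have $s_i\,l(\xi)=l(s_i\xi)+l(K_i\xi)\,l_i^*$. Also $l_i^*\,l(J\eta)^*=l(Jl_i\eta)^*$. Hence, for $\zeta\in\mathcal F\otimes\mathcal F$,
$$s_i\big(\theta(\zeta)*I\big)=\theta\big((s_i\otimes I+K_i\otimes l_i)\zeta\big)*I .$$
Start from $\theta(\Delta\Omega)*I=p_0*I=I$ and use (5) repeatedly. This gives Wick's formula,
$$x=\theta(\Delta x\Omega)*I\qquad(x\in\mathcal P).\tag{9}$$

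Convolving (9) on the right with $S$ gives $x*S=\theta(\Delta x\Omega)$, by Lemma 2. Since $\Delta$ preserves total length,
$$\sum_{a+b=n}p_a(x*S)p_b=\theta(\Delta p_nx\Omega).$$
Now (9), applied to $P_n(x)$, gives (8).

Write $x*S=\sum_kx*(Sp_k)$. By (7), the right side of (8) defines a normal map on $\mathbb B(\mathcal H)$ with the stated bound. It agrees with $P_n$ on $\mathcal P$, hence on $M$. ∎

We also need the Ornstein–Uhlenbeck maps. For $0<t<1$ there is a normal unital completely positive map $T_t$ on $M$ with
$$T_t(x)\Omega=t^Dx\Omega .$$
Here is the usual construction [BKS, LP].

Form the algebra $\widetilde M$ on the letters $(i,\alpha)$, $\alpha\in\{1,2\}$, with parameters $q_{(i,\alpha),(j,\beta)}=q_{ij}$. For a unit vector $c\in\mathbb R^2$, put $l_i^c=c_1l_{(i,1)}+c_2l_{(i,2)}$ and $\iota_ce_w=l^c_{w_1}\cdots l^c_{w_n}\Omega$. Formula (1) gives $(l_i^c)^*\iota_d=\langle c,d\rangle\,\iota_dl_i^*$, and hence
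$$\langle\iota_ce_v,\iota_de_w\rangle=\langle c,d\rangle^{|v|}\langle e_v,e_w\rangle .$$
So $\iota_c$ is an isometry intertwining $s_i$ with $l_i^c+(l_i^c)^*$, and these two families have the same joint moments. The traces are faithful, so there is a trace-preserving embedding $\pi_c:M\to\widetilde M$ with $\pi_c(x)\Omega=\iota_cx\Omega$. Choose $c,d$ with $\langle c,d\rangle=t$ and put $T_t=\pi_c^{-1}E_{\pi_c(M)}\pi_d$. Here and below, $E$ denotes a trace-preserving conditional expectation.

**Proof of (A).** We use Haagerup's truncation argument [Ha]. By Proposition 3, the series $\sum_nt^nP_n$ converges in completely bounded norm. Evaluating at $\Omega$ shows that its sum is $T_t$.

Choose $t_k\uparrow1$. Choose $n_k$ so that the $n_k$-th partial sum is within $1/k$ of $T_{t_k}$, and put
$$\phi_k=(1+1/k)^{-1}\sum_{n\le n_k}t_k^nP_n .$$
The $\phi_k$ are normal finite-rank complete contractions, and
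$$\phi_k(M)\subset\mathcal P,\qquad \|\phi_k(x)-x\|_2\to0\quad(x\in M).\tag{10}$$
On bounded sets, convergence in $\|\cdot\|_2$ implies weak\* convergence. ∎

## 4. The Akemann–Ostrand property

**Proposition 4.** *There are bounded operators $V:\mathcal H\to\mathcal H\otimes\mathcal H$ and $W:\mathcal H\otimes\mathcal H\to\mathcal H$ such that*
$$W(x\otimes y)V-xy\ \text{ is compact for all }x\in\mathcal P,\ y\in J\mathcal PJ .$$

*Proof.* Put $L=(I+D)^{1/2}$ and $V=\Delta L^{-1}$. For $Q=0$, this is the familiar isometry that cuts a word at all possible places.

*$V$ is bounded and bounded below.* Lengths add under concatenation, so
$$D(f*g)=(Df)*g+f*(Dg).$$
Applying this to $I*S=p_0$ gives $D*S=-I*(DS)$. Convolve on the right with $I$ and use $S*I=p_0$:
$$D=I*B,\qquad\text{where }B=-(DS)*I=-\sum_k k\,(Sp_k)*I .$$
By (2) and (7), $\|B\|\le C\sum_kk\,q^{\binom k2}<\infty$. Therefore, for $\xi\in\mathcal F_n$,
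$$n\|\xi\|^2=\langle\xi,(I*B)\xi\rangle=\langle\Delta\xi,(I\otimes B)\Delta\xi\rangle\le\|B\|\,\|\Delta\xi\|^2 .$$
Also $\|\xi\|\le\|\Delta\xi\|$, because $(p_0\otimes I)\Delta\xi=\Omega\otimes\xi$. Together with Lemma 1, summed over $0\le a\le n$, this gives
$$\frac{n+1}{1+\|B\|}\,\|\xi\|^2\le\|\Delta\xi\|^2\le C(n+1)\|\xi\|^2 .$$
The spaces $\Delta\mathcal F_n$ are mutually orthogonal. So $V$ is bounded and has the bounded left inverse $W=(V^*V)^{-1}V^*$.

*$V$ intertwines modulo compact operators.* By (5),
$$Vs_i-(s_i\otimes I)V=\big(V[s_i,L]+(K_i\otimes l_i)\Delta\big)L^{-1}.\tag{11}$$
The commutator $[s_i,L]$ is bounded, because
$$[l_i,L]=l_i\big((I+D)^{1/2}-(2I+D)^{1/2}\big),\qquad [l_i^*,L]=-[l_i,L]^*.$$
The second term in the bracket is also bounded. By (2) and Lemma 1,
$$\|(K_i\otimes l_i)\Delta\|\le\sum_a\|K_ip_a\|\,\|l_i\|\,\|(p_a\otimes I)\Delta\|\le\frac{\sqrt C\,\|l_i\|}{1-q}.$$
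Since each $\mathcal F_n$ is finite-dimensional, $L^{-1}$ is compact. Hence (11) is compact.

By (6), $VJ=\hat JV$, so $VJs_iJ-(I\otimes Js_iJ)V$ is compact too. Taking products, $Vxy-(x\otimes y)V$ is compact for all $x\in\mathcal P$ and $y\in J\mathcal PJ$. Multiply on the left by $W$. ∎

## 5. Strong solidity

From now on we use only the maps $\phi_k$ and Proposition 4.

By Connes' theorem [Co] (see also [BO] and [OP, §2]), the following are equivalent for a von Neumann subalgebra $R\subset M$.

* $R$ is amenable.
* There is a state $\psi$ on $\mathbb B(\mathcal H)$ with $\psi|_M=\tau$ and $\psi(xT)=\psi(Tx)$ for all $x\in R$ and $T\in\mathbb B(\mathcal H)$.
* $|\sum_j\tau(x_jy_j^*)|\le\|\sum_jx_j\otimes\bar y_j\|_{\min}$ for all finite families $x_j,y_j\in R$.

In the second condition it suffices that $\psi|_M=\tau$ and that $\psi$ be invariant under conjugation by a group of unitaries generating $R$. Indeed, the span of that group is $\|\cdot\|_2$-dense in $R$, and both $|\psi(xT)|$ and $|\psi(Tx)|$ are at most $\|x\|_2\|T\|$.

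In particular, if $A$ is amenable and $u\in\mathcal N_M(A)$, then $(A\cup\{u\})''$ is amenable. To see this, take a state $\psi$ for $A$ and average the states $\psi\circ\operatorname{Ad}u^n$ with an invariant mean on $\mathbb Z$.

The next lemma and its proof are a form of the weak compactness theorem [OP, Theorem 3.5].

**Lemma 5** (Ozawa–Popa). *Let $A\subset M$ be amenable. There is a state $\Phi$ on $\mathbb B(\mathcal H\otimes\bar{\mathcal H})$ such that*

(a) *$\Phi(x\otimes I)=\Phi(Jx^*J\otimes I)=\tau(x)$ for $x\in M$;*

(b) *$\Phi(v\otimes\bar v)=1$ for $v\in\mathcal U(A)$;*

(c) *$\Phi(uJuJ\otimes\overline{uJuJ})=1$ for $u\in\mathcal N_M(A)$.*

*Proof.* Since $\phi_k$ is normal and has finite rank, the formula $\mu_k(x\otimes\bar y)=\tau(\phi_k(x)y^*)$ defines a normal functional on $M\bar\otimes\bar M$. By (10), $\mu_k(u\otimes\bar u)\to1$ for every unitary $u\in M$.

Fix $u\in\mathcal N_M(A)$ and put $R=(A\cup\{u\})''$. This algebra is amenable, and $E_R\phi_k$ is completely contractive. So the third condition above and Kaplansky's theorem show that $\mu_k$ has norm at most $1$ on $R\bar\otimes\bar R$. On that algebra we may therefore write $\mu_k=\langle\alpha_k,\cdot\,\beta_k\rangle$ with $\|\alpha_k\|,\|\beta_k\|\le1$. Evaluating at $I$ and at $u\otimes\bar u$ gives
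$$\|\beta_k\|\to1,\qquad\|\alpha_k-\beta_k\|\to0,\qquad\|(u\otimes\bar u)\beta_k-\beta_k\|\to0 .$$
The case $u=I$ yields normal states $\omega_k$ on $A\bar\otimes\bar A$ with $\|\omega_k-\mu_k|_{A\bar\otimes\bar A}\|\to0$. The general case then yields
$$\|\omega_k\circ\operatorname{Ad}(u\otimes\bar u)-\omega_k\|\to0\qquad(u\in\mathcal N_M(A)).$$

Let $\eta_k\in L^2(A\bar\otimes\bar A)\subset\mathcal H\otimes\bar{\mathcal H}$ be the square root of the density of $\omega_k$. Let $\Phi$ be a weak\* cluster point of the vector states of the $\eta_k$.

The $k$-th vector state takes the value $\omega_k(E_A(x)\otimes I)$ on both operators in (a), and this tends to $\tau(x)$. Property (b) holds because $\omega_k(v\otimes\bar v)\to1$. Finally, the Powers–Størmer inequality $\|h^{1/2}-g^{1/2}\|_2^2\le\|h-g\|_1$ gives
$$\|(u\otimes\bar u)\eta_k(u\otimes\bar u)^*-\eta_k\|_2\to0,$$
which proves (c). ∎

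**Proof of (B).** Let $A\subset M$ be diffuse and amenable, and take $\Phi$ from Lemma 5. Recall that a state taking the value $1$ on a unitary is invariant under conjugation by that unitary.

*Step 1: $\Phi(K\otimes T)=0$ for compact $K$ and bounded $T$.* On the compact operators, $\Phi(\,\cdot\otimes I)=\operatorname{Tr}(h\,\cdot\,)$ for some positive trace-class operator $h$. By (b), $h$ commutes with $A$. An eigenspace of $h$ with nonzero eigenvalue would carry a finite-dimensional normal representation of $A$. This is impossible because $A$ is diffuse. So $h=0$, and
$$|\Phi(K\otimes T)|^2\le\|T\|^2\,\Phi(K^*K\otimes I)=0 .$$

*Step 2: a bounded functional.* On the algebraic tensor product
$$M\odot JMJ\odot\mathbb B(\bar{\mathcal H})\subset\mathbb B(\mathcal H\otimes\mathcal H\otimes\bar{\mathcal H}),$$
define $\Psi(x\otimes y\otimes T)=\Phi(xy\otimes T)$. We claim that $\Psi$ is bounded.

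Put $\phi_k'(JxJ)=J\phi_k(x)J$. For $Z$ in the domain of $\Psi$, put $Z_k=(\phi_k\otimes\phi_k'\otimes\mathrm{id})(Z)$. Then $\|Z_k\|\le\|Z\|$ and $Z_k\in\mathcal P\odot J\mathcal PJ\odot\mathbb B(\bar{\mathcal H})$. By Proposition 4 and Step 1,
$$|\Psi(Z_k)|=\big|\Phi\big((W\otimes I)Z_k(V\otimes I)\big)\big|\le\|W\|\,\|V\|\,\|Z\| .$$
Since $M$ and $JMJ$ commute, (a) and the Cauchy–Schwarz inequality give
$$|\Psi(x\otimes JyJ\otimes T)|\le\|T\|\min\big(\|x\|_2\|y\|,\ \|x\|\,\|y\|_2\big)\qquad(x,y\in M).$$
With (10), this shows that $\Psi(Z_k)\to\Psi(Z)$. The claim follows.

*Step 3: an invariant state.* The functional $\Psi$ is the composition of a unital \*-homomorphism with a state, so $\Psi(I)=1$ and $\Psi(Z^*Z)\ge0$. Being bounded, it extends to a state on the norm closure of its domain. By Hahn–Banach, it extends further to a state on $\mathbb B(\mathcal H\otimes\mathcal H\otimes\bar{\mathcal H})$.

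For $u\in\mathcal N_M(A)$, property (c) says that $\Psi$ takes the value $1$ on the unitary $u\otimes JuJ\otimes\overline{uJuJ}$. Hence the state
$$\psi(T)=\Psi(T\otimes I\otimes I)\qquad(T\in\mathbb B(\mathcal H))$$
is invariant under $\operatorname{Ad}u$ for every $u\in\mathcal N_M(A)$. By (a), $\psi|_M=\tau$. Therefore $\mathcal N_M(A)''$ is amenable. ∎
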